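\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Range}

\title[Uniform spectral bounds for shock layers]
{Uniform spectral bounds for ideal-gas shock layers by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Humpherys, Lyng, and Zumbrun showed that the Evans function of an ideal-gas
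Navier--Stokes shock layer, suitably rescaled, (i) converges in the
strong-shock limit to the Evans function of a limiting layer, and (ii) has
all of its unstable zeros in a ball that does not depend on the amplitude.
We give a short, self-contained proof of both statements. The
diagonalization and tracking argument for (ii) is replaced by three
integrations by parts, one for each conservation law. These give the radius
$(4+\sqrt7)\max\{1,1/\nu\}$, where $\nu$ is the ratio of heat conduction to
viscosity, for every amplitude and every adiabatic index $\gamma>1$. This
radius requires no computation of the profile, and it is smaller than the
tracking radius for all values of the parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A shock in a viscous, heat-conducting gas is modeled by a shock layer, that
is, a traveling wave of the compressible Navier--Stokes equations joining two
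constant states. By work of Mascia and Zumbrun \cite{MZ1,MZ2}, such a wave is
nonlinearly stable if its Evans function $D(\lambda)$, an analytic function
whose zeros detect eigenvalues of the linearized operator, does not vanish in
$\HH:=\{\Rea\lambda\ge0\}$. Weak shocks are known to be spectrally stable
\cite{HuZ,PZ}. For strong ones the condition is usually checked numerically,
which is possible only on compact sets of parameters and frequencies.

For isentropic gas, the problem was reduced to a compact one in
\cite{BHRZ,HLZ}. For the full ideal-gas equations, this was done by
Humpherys, Lyng, and Zumbrun \cite{HLyZ}. In their scaling, recalled in
Section~\ref{sec:prelim}, a shock layer is determined by $\Gamma=\gamma-1$,
the ratio $\nu$ of heat conduction to viscosity, and the downstream specific
volume $v_+$, which lies between $v_*:=\Gamma/(\Gamma+2)$ and $1$. The value
$v_+=v_*$ corresponds to infinite Mach number. We include it, and set
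\[
\cP:=\{(\Gamma,\nu,v_+):\ \Gamma>0,\ \nu>0,\ v_*\le v_+<1\}.
\]
The purpose of this paper is to give a simpler proof of the main result of
\cite{HLyZ}, in the following sharpened form.

\begin{theorem}\label{thm:main}
A shock layer exists for each $(\Gamma,\nu,v_+)\in\cP$, and its Evans function
$D$, given by Definition~\ref{def:evans}, has the following properties.
\begin{enumerate}
\item[(i)] $D$ is analytic in $\lambda$ and jointly continuous on
$\HH\times\cP$. In particular, as $v_+\to v_*$ it converges, uniformly on
compact subsets of $\HH$, to the Evans function of the limiting layer
$v_+=v_*$.
\item[(ii)] Every zero of $D$ in $\HH$ satisfies
\begin{equation}\label{eq:radius}
|\lambda|\le (4+\sqrt7)\max\{1,1/\nu\}.
\end{equation}
For $v_*<v_+\le1$, so does every eigenvalue in $\HH$ of the integrated
eigenvalue equations \eqref{eq:mass}--\eqref{eq:energy}.
\end{enumerate}
\end{theorem}

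The corresponding statements in \cite{HLyZ} are Propositions 3.8 and 4.1.
The radius in the latter is given by a different formula. We check in
Appendix~\ref{app:compare} that it always exceeds \eqref{eq:radius}, so that
Theorem~\ref{thm:main} contains that proposition as it is stated.

\subsection{Discussion and open problems}
Most of the analysis in \cite{HLyZ} goes into (ii). The eigenvalue equations
are written as a $5\times5$ system and approximately diagonalized by four
changes of variables. The remainder is expanded as a sum of five matrices,
and the decaying subspaces are then tracked by a Riccati inequality. The
resulting radius is defined implicitly by a maximum along the profile, which
is evaluated numerically. We know of no other proof.

Here we test the equations directly against the unknowns. The obstacle is
that the specific volume does not diffuse, while its damping, which is
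proportional to the pressure, disappears upstream in the strong-shock limit.
Two observations remove it. First, the equation for the effective velocity
gives an inequality, \eqref{eq:key} below, in which the pressure appears only
as a weight. Second, if the momentum equation is divided by the stress and
the energy equation by the internal energy, then the terms containing the
volume perturbation are exactly those that this inequality controls. Only a
few pointwise inequalities for the profile are needed.

Several ingredients come from earlier work. The closest precedent is the
bound $\Rea\lambda+|\operatorname{Im}\lambda|\le(\sqrt\gamma+1/2)^2$ for
isentropic shocks, which Barker, Humpherys, Rudd, and Zumbrun
\cite[Section 5]{BHRZ} proved by energy estimates. The effective velocity goes
back to Kanel' \cite{Ka} and to Bresch and Desjardins \cite{BD}; He and Huang
\cite{HH} applied it to large isentropic shocks. Our weight in the momentum
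equation is the analogue of that of Matsumura and Nishihara \cite{MN}.

Our proof of (i) follows the outline of \cite{HLyZ}. However, where that paper
appeals to the splitting theory of \cite{MZ1} and the conjugation lemma of
\cite{MeZ}, we use one polynomial and one Volterra equation. The latter is
the easy case of the gap and convergence lemmas \cite{GZ,PZ}, in the exterior
product setting of \cite{AGJ}. The profiles are found in the region used by
Gilbarg \cite{Gi}, by trapping a normalized slope in an interval. Humpherys
\cite[Lemma 2.2]{H} used the same slope, with a sharper interval, for the
limiting layer.

Theorem~\ref{thm:main} does not exclude zeros inside the half-disc
\eqref{eq:radius}. Their absence for $\gamma\in[1.2,3]$ and $\nu\in[0.2,5]$ is
a numerical finding of \cite{HLyZ}, and we do not prove it. Humpherys \cite{H}
has recently shown, by a different weighted energy estimate, that the limiting
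Evans function has no zeros in $\HH$ for an explicit range of $(\Gamma,\nu)$.
He deduces stability of sufficiently strong shocks, taking (i) and (ii) from
\cite{HLyZ}; Theorem~\ref{thm:main} supplies these two inputs. As far as we
know, a proof of stability at intermediate amplitudes is still lacking.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} constructs the profiles and collects the
inequalities that they satisfy. Section~\ref{sec:evans} constructs the Evans
function and proves (i). Section~\ref{sec:high} proves (ii).
Appendix~\ref{app:compare}, which is not used in the proof, compares our
radius with that of \cite{HLyZ}.

\section{Preliminaries}\label{sec:prelim}

We use Lagrangian coordinates moving with the shock, scaled as in \cite{HLyZ}
so that the viscosity is $1$ and the upstream state is $(v,u,e)=(1,0,e_-)$.
The equations are
\begin{equation}\label{eq:NS}
\begin{aligned}
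v_t+v_x-u_x&=0,\\
u_t+u_x+(p-u_x/v)_x&=0,\\
E_t+E_x+\big(u(p-u_x/v)\big)_x&=(\nu e_x/v)_x,
\end{aligned}
\end{equation}
where $v>0$ is the specific volume, $u$ the velocity, $e$ the internal energy,
$E=e+u^2/2$, and $p=\Gamma e/v$. From now on, $v,u,e,p$ denote a stationary
solution, or profile, and $v_\pm,e_\pm,p_\pm$ denote its limits at $\pm\infty$.

\subsection{Profile equations}
Integrating \eqref{eq:NS} from $-\infty$, we find that $u=v-1$, that the
stress $p-u'/v$ equals
\[
\sigma:=1+p_--v,
\]
and that
\begin{equation}\label{eq:profile}
b:=-v'=v\sigma-\Gamma e,\qquad
q:=\frac{\nu e'}{v}=e-G,\qquad
G:=e_-+\frac{\sigma^2-p_-^2}{2}.
\end{equation}
Note that $\sigma$ and $G$ are explicit functions of $v$.

\subsection{Rankine--Hugoniot conditions}
Put $\delta:=1-v_*=2/(\Gamma+2)$. The quantity $m:=b+\Gamma q=v\sigma-\Gamma G$
is a quadratic polynomial in $v$, and it must vanish at both endstates.
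Expanding it gives
\begin{equation}\label{eq:m}
m=\frac{(1-v)(v-v_+)}{\delta},\qquad
\gamma p_-=\frac{v_+-v_*}{\delta},\qquad
\frac{dm}{dv}=\gamma\sigma-v.
\end{equation}
Thus $v_+$ determines $e_-=p_-/\Gamma$, which vanishes when $v_+=v_*$. Since
$\sigma=p$ at the endstates, we have on $\cP$
\begin{equation}\label{eq:lax}
0\le\gamma p_-<1<1+\tfrac12\Gamma(1-v_+)=\gamma p_+ .
\end{equation}
For $v_*\le v_+\le v\le1$ we also have
\begin{equation}\label{eq:alg}
0\le\sigma\le\delta,\qquad \Gamma\sigma\le2v_*,\qquad
G\ge\sigma^2/2,\qquad 0\le2\Gamma m\le v_*.
\end{equation}
Indeed, $\gamma\delta\ge1$ gives $p_-\le v_+-v_*$, hence $\sigma\le\delta$. The
second inequality follows because $\Gamma\delta=2v_*$. For the third,
$e_--p_-^2/2=e_-(1-\Gamma p_-/2)\ge0$ because $p_-\le\sigma$. For the fourth,
$m\le(1-v_+)^2/(4\delta)\le\delta/4$.

\subsection{Existence and decay of profiles}

\begin{lemma}\label{lem:profile}
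For each $(\Gamma,\nu,v_+)\in\cP$ there is exactly one profile with
$v(0)=(1+v_+)/2$. It depends continuously on the parameters and satisfies
$v_+<v<1$ and $0\le b\le m$. Moreover,
\begin{equation}\label{eq:decay}
|v-v_\pm|+|e-e_\pm|+b+q\le C\exp(-\eta|x|)\qquad\text{for }\pm x\ge0,
\end{equation}
with $C,\eta>0$ uniform on compact subsets of $\cP$.
\end{lemma}

\begin{proof}
In the unknowns $(v,b)$, equations \eqref{eq:profile} read
\begin{equation}\label{eq:vb}
v'=-b,\qquad b'=(v-\sigma)b-\frac v\nu(m-b).
\end{equation}
Write $b=rm$ and $dy=r\,dx$. By \eqref{eq:m}, the system becomes
\[
\frac{dv}{dy}=-m,\qquad
\frac{dr}{dy}=\Phi:=(v-\sigma)(1-r)+\Gamma\sigma r-\frac v\nu\Big(\frac1r-1\Big).
\]
The first equation is logistic. Its solution with $v(0)=(1+v_+)/2$ lies in
$(v_+,1)$ and tends to $v_\pm$ at the exponential rate $(1-v_+)/\delta$.

In the second equation, $\Phi=\Gamma\sigma>0$ at $r=1$. At
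$r=r_0:=1/(1+2\nu)$, the bound $\Gamma\sigma\le2v$ gives $\Phi\le v(r_0-1)<0$.
So $[r_0,1]$ is invariant as $y$ decreases. By the Arzel\`a--Ascoli theorem, a
subsequence of the solutions with $r(n)=1$, $n\to\infty$, converges to a
solution $r:\R\to[r_0,1]$. There is only one such solution. Indeed,
$\partial_r\Phi=dm/dv+v/(\nu r^2)\ge v_+/\nu$ for $y\ge0$, so a nonzero
difference of two of them would be unbounded. Uniqueness and the
Arzel\`a--Ascoli theorem give continuity in the parameters. Finally,
$x=\int_0^y dy/r$ satisfies $|y|\ge r_0|x|$, and \eqref{eq:decay} follows from
$b=rm$, $\Gamma q=(1-r)m$, and $e=G+q$.

To see that there is no other profile, note that $(v_+,0)$ is a saddle of
\eqref{eq:vb}, so that just one other orbit tends to it as $x\to+\infty$. On
that orbit $v<v_+$ and $b<0$ for large $x$. At a last zero of $b$ we would have
$b'=-vm/\nu>0$, which is impossible. Hence $v$ increases along the whole orbit,
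which therefore cannot start from $v=1$.
\end{proof}

Combining the lemma with \eqref{eq:profile} and \eqref{eq:alg}, we obtain
\begin{equation}\label{eq:facts}
\begin{gathered}
\sigma'=b=v(\sigma-p),\qquad 0<p\le\sigma\le\delta,\qquad 0\le q\le e,\\
\sigma^2\le2e,\qquad \Gamma\sigma\le2v_*,\qquad 2\Gamma b\le v_*,\qquad v\le1.
\end{gathered}
\end{equation}
These relations hold also for $v_+=1$, where the profile is constant.

\section{Evans function formulation}\label{sec:evans}

\subsection{Linearized integrated eigenvalue equations}
Let $V,U,\mathcal E$ be antiderivatives of the perturbations of $v,u,E$, and
put $\eps:=\mathcal E-uU$. The perturbation of $e$ is then
\[
\theta:=\eps'-bU,
\]
and that of the stress is $(\Gamma\theta-\sigma V'-U'')/v$. We linearize
\eqref{eq:NS}, integrate once, and subtract $u$ times the second equation from
the third. This gives
\begin{align}
\lambda V+V'&=U',\label{eq:mass}\\
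v(\lambda U+U')-U''&=\sigma V'-\Gamma\theta,\label{eq:momentum}\\
v(\lambda\eps+\theta+\sigma U')+qV'&=\nu\theta',\label{eq:energy}
\end{align}
which is the system \cite[(3.3)]{HLyZ}. Equivalently,
$W:=(\eps,\theta,U,V,V')^T$ satisfies
\begin{equation}\label{eq:first}
W'=AW,\qquad
A=\begin{pmatrix}
0&1&b&0&0\\
\lambda v/\nu&v/\nu&0&\lambda v\sigma/\nu&(v\sigma+q)/\nu\\
0&0&0&\lambda&1\\
0&0&0&0&1\\
0&\Gamma&\lambda v&\lambda v&v-\sigma-\lambda
\end{pmatrix}.
\end{equation}
An \emph{eigenvalue} is a value of $\lambda$ for which there is a nonzero
solution $W\in L^2(\R)$. The second coordinate used in \cite{HLyZ} is $\eps'$
rather than $\theta$. This change has determinant one and tends exponentially
to the identity at $\pm\infty$, so it does not affect the Evans function.

\subsection{Consistent splitting}
Let $A_\pm$ be the limits of $A$ at $\pm\infty$. We call a function on
$\HH\times\cP$ \emph{regular} if it extends to a neighborhood in $\C\times\cP$
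of each point as a continuous function that is analytic in $\lambda$.

\begin{lemma}\label{lem:split}
There are regular projections $P_-$ and $P_+$, of ranks $2$ and $3$, which
commute with $A_-$ and $A_+$ respectively and have the following properties
on $\HH\times\cP$.
\begin{enumerate}
\item[(a)] The eigenvalues $\mu$ of $A_-$ on $\Ran P_-$ have $\Rea\mu>0$, and
the other three have $\Rea\mu\le0$.
\item[(b)] The eigenvalues $\mu$ of $A_+$ on $\Ran P_+$ have $\Rea\mu\le0$, and
the other two have $\Rea\mu\ge0$. Both inequalities are strict if $\lambda\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(v,p)=(v_\pm,p_\pm)$ and $d:=\lambda+\mu$. Solutions of the limiting
equations that are proportional to $\exp(\mu x)$ satisfy
\begin{equation}\label{eq:symbol}
dV=\mu U,\qquad (vd-\mu^2)U=\mu(pV-\Gamma\eps),\qquad
(vd-\nu\mu^2)\eps=-vp\mu U,
\end{equation}
and the characteristic polynomial of $A_\pm$, multiplied by $\nu$, is
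\[
\chi(\mu,\lambda)=(vd-\nu\mu^2)(vd^2-\mu^2d-p\mu^2)-\Gamma vp\mu^2d .
\]
If $p=0$, which happens only at $-\infty$ with $v_+=v_*$, the roots are
\begin{equation}\label{eq:roots}
-\lambda,\qquad \frac{1\pm\sqrt{1+4\lambda}}2,\qquad
\frac{1\pm\sqrt{1+4\nu\lambda}}{2\nu},
\end{equation}
and exactly two of them have positive real part.

Let $p>0$. For $\lambda\in\HH\setminus\{0\}$ there is no root $\mu=i\xi$ with
$\xi$ real. For $\xi=0$ this is because $\chi(0,\lambda)=v^2\lambda^3$. For
$\xi\ne0$, multiply the equations \eqref{eq:symbol} by $p\bar V$, $\bar U$, and
$\Gamma\bar\eps/(vp)$, add, and take real parts. This gives $U=\eps=0$, and
then $V=0$. It therefore suffices to count roots for small $\lambda>0$. We have
\begin{align*}
\chi(\mu,0)&=\mu^3\big[\nu\mu^2-(v+\nu(v-p))\mu+v(v-\gamma p)\big],\\
\lambda^{-3}\chi(\lambda\kappa,\lambda)\big|_{\lambda=0}
&=v(1+\kappa)\big[v(1+\kappa)^2-\gamma p\kappa^2\big].
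\end{align*}
The cubic in $\kappa$ has the simple roots $-1$ and $-1/(1\pm c)$, where
$c=\sqrt{\gamma p/v}$. So the three small roots of $\chi$ are
$\lambda\kappa_j(\lambda)$, with $\kappa_j$ analytic and equal to these values
at $\lambda=0$. We now use \eqref{eq:lax}. At $-\infty$ we have $c<1$, so all
$\kappa_j(0)$ are negative, and both roots of the quadratic in $\mu$ have
positive real part. At $+\infty$ we have $c>1$, so exactly one $\kappa_j(0)$
is positive, and the quadratic has one root of each sign.

Thus $A_-$ has exactly two eigenvalues with positive real part for every
$\lambda\in\HH$, and $A_+$ has three with negative and two with positive real
part for every $\lambda\in\HH\setminus\{0\}$. Let $P_-$ be the Riesz projection
for the two unstable eigenvalues of $A_-$, and $P_+$ that for the three stable
eigenvalues of $A_+$. These are regular, being given by contour integrals.

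It remains to extend $P_+$ to $\lambda=0$. Near that point, let $\Pi$ be the
Riesz projection for the three small eigenvalues of $A_+$. Three columns of
$A_+$ vanish at $\lambda=0$, so $A_+\Pi=0$ there, and $N:=\lambda^{-1}A_+\Pi$ is
regular. The $\kappa_j$ are simple eigenvalues of $N$, so their
eigenprojections are regular. For small $\lambda\in\HH\setminus\{0\}$, the
number $\Rea(\lambda\kappa_j)$ never vanishes and so has the sign of
$\kappa_j(0)$. Hence $P_+$ is the sum of two of these eigenprojections and the
eigenprojection of $A_+$ for the root near the negative root of the quadratic.
This sum is regular at $\lambda=0$, and (b) holds there by continuity.
\end{proof}

\subsection{Construction of the Evans function}
Choose bases of $\Ran P_\pm$ at $\lambda=1$ that are continuous on the
contractible set $\cP$. Continue them in $\lambda$ by Kato's linear equation
$\partial_\lambda R=[\partial_\lambda P_\pm,P_\pm]R$, whose solutions carry
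bases of $\Ran P_\pm$ to bases of $\Ran P_\pm$
\cite[Chapter II, \S4.2]{Kato}. Let $\cR^\pm$ be the exterior products of these
bases, and let $\mu_\pm:=\tr(A_\pm P_\pm)$. All of these are regular.

\begin{lemma}\label{lem:wedge}
There are solutions $W_1^-,W_2^-,W_3^+,W_4^+,W_5^+$ of \eqref{eq:first} such
that $\cW^-:=W_1^-\wedge W_2^-$ and $\cW^+:=W_3^+\wedge W_4^+\wedge W_5^+$
satisfy
\begin{equation}\label{eq:asym}
\exp(-\mu_\pm x)\cW^\pm(x)\to\cR^\pm\quad
\text{exponentially as }x\to\pm\infty.
\end{equation}
This condition determines $\cW^\pm$, and $\cW^\pm(0)$ is regular.
\end{lemma}

\begin{proof}
We treat $-\infty$; the other end is the same with $x$ reversed. A product of
two solutions satisfies $\cW'=A^{(2)}\cW$, where
$A^{(2)}(w_1\wedge w_2):=Aw_1\wedge w_2+w_1\wedge Aw_2$. Put
$B:=A_-^{(2)}-\mu_-$, so that $B\cR^-=0$. The eigenvalues of $A^{(2)}_-$ are
the sums of two eigenvalues of $A_-$. By Lemma~\ref{lem:split}, those of $B$
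therefore have nonpositive real part for $\lambda\in\HH$. Hence, with $\eta$ as
in \eqref{eq:decay}, $|\exp(tB)|\le C\exp(\eta t/2)$ for $t\ge0$, uniformly in a
neighborhood in $\C\times\cP$ of any point of $\HH\times\cP$.

For $\cZ=\exp(-\mu_-x)\cW$, consider the equation
\begin{equation}\label{eq:volterra}
\cZ(x)=\cR^-+\int_{-\infty}^x\exp\big((x-s)B\big)
\big(A^{(2)}(s)-A^{(2)}_-\big)\cZ(s)\,ds,\qquad x\le0.
\end{equation}
By \eqref{eq:decay} its kernel is at most $C\exp(\eta(x+s)/2)$, so the $j$th
term of its Neumann series is at most $C^{j+1}/j!$. Each term is regular by
dominated convergence. Thus there is a unique bounded solution, it is regular,
and $\cZ-\cR^-=O(\exp(\eta x))$. Conversely, $\exp(tB)$ grows at most
polynomially for $\lambda\in\HH$, so variation of constants shows that
\eqref{eq:asym} implies \eqref{eq:volterra}.

If the lower limit in \eqref{eq:volterra} is replaced by $-n$, then
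$\cZ(-n)=\cR^-$, and the corresponding $\cW$ is a product of two solutions of
\eqref{eq:first}. As $n\to\infty$ these converge to $\cW^-$. Since
decomposable vectors form a closed set, $\cW^-$ is such a product too.
\end{proof}

\begin{definition}\label{def:evans}
The Evans function is
$D(\lambda):=\cW^+\wedge\cW^-|_{x=0}=\det(W^+,W^-)|_{x=0}$.
\end{definition}

By the uniqueness in Lemma~\ref{lem:wedge}, this is the Evans function of
\cite{HLyZ}. The same lemma shows that $D$ is regular, which proves
Theorem~\ref{thm:main}(i). For part (ii) we need one more fact.

\begin{lemma}\label{lem:zero}
If $D(\lambda)=0$ and $\lambda\in\HH\setminus\{0\}$, then \eqref{eq:first} has a
nonzero solution with $\int_\R|W|^2/e<\infty$.
\end{lemma}

\begin{proof}
Take $W\ne0$ in the span of the $W_j^-$ and in that of the $W_j^+$. Suppose
that the eigenvalues of $A_-$ on $\Ran P_-$ have real parts greater than
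$\beta$. Choose an inner product in which
$\Rea\langle A_-w,w\rangle>\beta|w|^2$ for nonzero $w\in\Ran P_-$. By
\eqref{eq:asym} the span of the $W_j^-(x)$ tends to $\Ran P_-$, so
$(|W|^2)'\ge2\beta|W|^2$ near $-\infty$, and $W=O(\exp(\beta x))$ there. The
same argument applies at $+\infty$. Hence $W$ decays exponentially at both
ends, which suffices unless $e_-=0$.

If $e_-=0$, then by \eqref{eq:roots} we may take $\beta>\min\{1,1/\nu\}$. By
\eqref{eq:facts}, $\sigma'\le\sigma$, $e\ge\sigma^2/2$, and $e'\le e/\nu$. So
$e$ is at least a positive multiple of $\exp(\min\{2,1/\nu\}x)$ for $x\le0$,
and $\min\{2,1/\nu\}<2\beta$.
\end{proof}

\begin{remark}
For $v_+>v_*$, the zeros of $D$ in $\HH\setminus\{0\}$ coincide with the
eigenvalues, with multiplicity. As in \cite{HLyZ}, this is a general property
of Evans functions where $A_\pm$ are hyperbolic \cite{AGJ,GJ}. We do not use it.
\end{remark}

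\section{High-frequency bounds}\label{sec:high}

We come to the central estimate.

\begin{proposition}\label{prop:hf}
Let $\Gamma,\nu>0$, $v_*\le v_+\le1$, and $\Rea\lambda\ge0$. If
\eqref{eq:first} has a nonzero solution with $\int_\R|W|^2/e<\infty$, then
$|\lambda|\le(4+\sqrt7)\max\{1,1/\nu\}$.
\end{proposition}

When $v_+>v_*$, the function $e$ is bounded above and away from zero, so the
hypothesis says simply that $\lambda$ is an eigenvalue. Together with
Lemma~\ref{lem:zero}, the proposition therefore proves
Theorem~\ref{thm:main}(ii).

The plan is as follows. The mass equation bounds the volume perturbation by
the temperature and velocity perturbations, with no loss. The two parabolic
equations then bound these in terms of themselves, with a gain of
$|\lambda|^{-1/2}$. For large $|\lambda|$ this forces $W=0$.

\begin{proof}
{\bf 1. Preparation.}
Let $z:=V'/v$ and $\tau:=\theta/e$ be the relative perturbations of volume and
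temperature, and define $X,Y,Z,T\ge0$ by
\[
X^2=\int\frac{v|U|^2}{\sigma},\quad
Y^2=\int\frac{|U'|^2}{\sigma},\quad
Z^2=\Gamma\int\frac{v|\eps|^2}{e},\quad
T^2=\Gamma\int\frac{|\theta|^2}{e}=\int vp|\tau|^2 .
\]
Since $1/\sigma\le1/(\Gamma e)$, all integrands and boundary terms below are
$O(|W|^2/e)$. So the integrals converge, and the boundary terms vanish along
suitable sequences. Since $\Rea\lambda\ge0$, for $s,t\ge0$ we have
\begin{equation}\label{eq:sector}
|\lambda s^2+t^2|\ge(|\lambda|^2s^4+t^4)^{1/2}
\ge\max\big\{|\lambda|s^2,\ t^2,\ \sqrt{2|\lambda|}\,st\big\}.
\end{equation}
We may assume that $\ell:=\sqrt{2|\lambda|\min\{1,\nu\}}$ is at least $3$, and
must show that $\ell\le1+\sqrt7$.

\medskip
{\bf 2. Mass.}
Differentiating \eqref{eq:mass} gives $U''=v(\lambda z+z')-bz$. Substituting in
\eqref{eq:momentum} and using $v\sigma-b=vp$, we obtain the equation for the
integrated effective velocity $U-z$:
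\[
(\lambda+\partial_x)(U-z)=p(z-\tau).
\]
Multiply by $2v(\bar U-\bar z)$, integrate, and take real parts. Since $v'=-b$,
\[
2\Rea\lambda\int v|U-z|^2+\int b|U-z|^2
=\int vp\big(|U-\tau|^2-|z-\tau|^2-|U-z|^2\big).
\]
As $b+vp=v\sigma$ and $p\sigma\le\delta^2$, it follows that
\begin{equation}\label{eq:key}
\int vp|z-\tau|^2+\int v\sigma|z-U|^2\le\int vp|U-\tau|^2\le(T+\delta X)^2.
\end{equation}

\medskip
{\bf 3. Momentum.}
The right side of \eqref{eq:momentum} is $v(\sigma z-p\tau)=vF+v(\sigma-p)U$,
where
\[
F:=p(z-\tau)+(\sigma-p)(z-U).
\]
By the Cauchy--Schwarz inequality,
$|F|^2/\sigma\le p|z-\tau|^2+(\sigma-p)|z-U|^2$. So \eqref{eq:key} gives
$\int v|F|^2/\sigma\le(T+\delta X)^2$. Multiply \eqref{eq:momentum} by
$\bar U/\sigma$ and integrate by parts, using $\sigma'=v(\sigma-p)$:
\[
\lambda X^2+Y^2=-\int\frac{vp}{\sigma^2}U'\bar U
+\int\frac v\sigma F\bar U+\int\frac v\sigma(\sigma-p)|U|^2 .
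\]
The three terms on the right are at most $XY$, $X(T+\delta X)$, and
$\delta X^2$ in modulus. Thus $|\lambda X^2+Y^2|\le XK$, where
\[
K:=T+Y+2\delta X .
\]
By \eqref{eq:sector}, and since $X=0$ implies $Y=0$,
\begin{equation}\label{eq:XY}
X\le2K/\ell^2,\qquad Y\le K/\ell .
\end{equation}

\medskip
{\bf 4. Energy.}
Multiply \eqref{eq:energy} by $\Gamma\bar\eps/e$ and integrate by parts, using
$\eps'=\theta+bU$ and $\nu e'=vq$:
\[
\lambda Z^2+\nu T^2=-\nu\Gamma\int\frac{\theta\,b\bar U}{e}
-\Gamma\int\frac ve\big(\theta+q(z-\tau)+\sigma U'\big)\bar\eps .
\]
Write $\|f\|^2:=\Gamma\int|f|^2/e$, so that $\|\theta\|=T$. By \eqref{eq:facts}
and \eqref{eq:key},
\begin{align*}
\|q(z-\tau)\|^2&\le\int\Gamma e|z-\tau|^2\le(T+\delta X)^2,\\
\|\sigma U'\|^2&\le\int2\Gamma\sigma\,\frac{|U'|^2}{\sigma}\le4v_*Y^2,\\
\|bU\|^2&\le\int\frac{2\Gamma b^2|U|^2}{\sigma^2}
\le\int2\Gamma b\,\frac{v|U|^2}{\sigma}\le v_*X^2 .
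\end{align*}
Since $\sqrt{v_*}=\sqrt{1-\delta}\le1-\delta/2$, we obtain
\[
|\lambda Z^2+\nu T^2|\le\nu T(1-\delta/2)X+Z\big(2T+\delta X+(2-\delta)Y\big).
\]
By \eqref{eq:sector}, the left side is at least $\nu T^2$ and at least
$\ell ZT$. If $T>0$, dividing by it and multiplying by $T$ gives
\begin{equation}\label{eq:T}
T\le(1-\delta/2)X+\frac{2T+\delta X+(2-\delta)Y}{\ell},
\end{equation}
and this is trivially true if $T=0$.

\medskip
{\bf 5. Conclusion.}
If $K=0$, then $U=\theta=0$, and $z=0$ by \eqref{eq:key}. Then $\eps$ and $V$
are constant, so $W=0$. Hence $K>0$. Inserting \eqref{eq:XY} in the definition
of $K$ and in \eqref{eq:T}, we find
\[
T\ge\Big(1-\frac1\ell-\frac{4\delta}{\ell^2}\Big)K,\qquad
\Big(1-\frac2\ell\Big)T\le
\Big(\frac{4-2\delta}{\ell^2}+\frac{2\delta}{\ell^3}\Big)K .
\]
Eliminating $T/K$, and using $\delta\le1$ and $\ell\ge3$, we get
\[
(\ell-1)(\ell-2)\le4+2\delta\Big(1-\frac3\ell\Big)\le\frac{6(\ell-1)}{\ell}.
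\]
Thus $\ell(\ell-2)\le6$, that is, $\ell\le1+\sqrt7$, and
$|\lambda|\min\{1,\nu\}=\ell^2/2\le4+\sqrt7$.
\end{proof}

\begin{remark}
The tracking radii computed in \cite[Table 1]{HLyZ}, for $\Gamma\in[0.2,2]$ and
$\nu\in[0.2,5]$, range from $69.7$ to $1755.6$. The radius \eqref{eq:radius} is
less than $33.3$ on that range. It is less than $6.65$ whenever $\nu\ge1$, in
particular for air.
\end{remark}

\appendix

\section{Comparison with the tracking bound}\label{app:compare}

We show that every radius $\Lambda$ allowed by \cite[Proposition 4.1]{HLyZ}
satisfies $\Lambda\ge7\max\{1,1/\nu\}$, and so exceeds \eqref{eq:radius}.

The condition imposed there involves the blocks of a remainder matrix
$\cF_0+\lambda^{-1/2}\cF_{-1/2}+\cdots$. Keeping only $\cF_0$ and letting
$x\to\pm\infty$, we see that it implies, at each endstate $(v,p)$,
\[
\Lambda\ge\frac{2\max\{1,\nu\}S^2}{v},\qquad
S:=|\cF_{0,--}|+|\cF_{0,++}|+2\sqrt{|\cF_{0,-+}||\cF_{0,+-}|},
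\]
where $|\cdot|$ is an operator norm. At an endstate, the formula for $\cF_0$ in
\cite[Section 4]{HLyZ} reduces to
\[
\cF_0=\left(\begin{array}{cc|c}
p&0&0\\ \ast&M/2&-M/2\\ \hline \ast&-M/2&M/2
\end{array}\right),\qquad
M=\begin{pmatrix}v-2p&\Gamma/\sqrt\nu\\ vp/\sqrt\nu&v/\nu\end{pmatrix}.
\]
Let $\rho$ be the spectral radius of $M$. An operator norm is at least the
spectral radius, and $\cF_{0,+-}\cF_{0,-+}=M^2/4$. Hence
\[
S\ge\max\{2\rho,\ p+3\rho/2\}.
\]

If $\nu\le1$, we use the endstate at $-\infty$. The off-diagonal entries of $M$
are nonnegative, so $\rho\ge v/\nu=1/\nu$, and $\Lambda\ge8/\nu^2\ge7/\nu$.

If $\nu\ge1$, we use the endstate at $+\infty$ and put $a:=\sqrt{v/\nu}$, so
that $\Lambda\ge2(S/a)^2$. Here $p\le1$ and $\Gamma p\ge1-p$, by \eqref{eq:alg}
and \eqref{eq:lax}. From $2\rho^2\ge\tr M^2\ge a^4+2\Gamma pa^2$ we get
\[
\rho/a\ge w:=\sqrt{1-p+a^2/2}.
\]
If $w^2\ge7/8$, then $\Lambda\ge8w^2\ge7$. Otherwise $p$ lies in
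$[1/8+a^2/2,\,1]$, and $S/a\ge p/a+3w/2$. The last expression is concave in
$p$. At the two ends of the interval it is at least
$\frac12+\frac32\sqrt{7/8}>1.9$ and $1/a+3a/(2\sqrt2)>2$, respectively. Hence
$\Lambda\ge2(1.9)^2>7$.

\begin{thebibliography}{HLyZ}

\bibitem[AGJ]{AGJ} J. Alexander, R. Gardner, and C. Jones,
\emph{A topological invariant arising in the stability analysis of travelling
waves}, J. Reine Angew. Math. 410 (1990), 167--212.

\bibitem[BHRZ]{BHRZ} B. Barker, J. Humpherys, K. Rudd, and K. Zumbrun,
\emph{Stability of viscous shocks in isentropic gas dynamics},
Comm. Math. Phys. 281 (2008), 231--249; arXiv:0705.4237.

\bibitem[BD]{BD} D. Bresch and B. Desjardins,
\emph{Existence of global weak solutions for a 2D viscous shallow water
equations and convergence to the quasi-geostrophic model},
Comm. Math. Phys. 238 (2003), 211--223.

\bibitem[GJ]{GJ} R. Gardner and C. Jones,
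\emph{Traveling waves of a perturbed diffusion equation arising in a phase
field model}, Indiana Univ. Math. J. 39 (1990), 1197--1222.

\bibitem[GZ]{GZ} R. Gardner and K. Zumbrun,
\emph{The gap lemma and geometric criteria for instability of viscous shock
profiles}, Comm. Pure Appl. Math. 51 (1998), 797--855.

\bibitem[Gi]{Gi} D. Gilbarg,
\emph{The existence and limit behavior of the one-dimensional shock layer},
Amer. J. Math. 73 (1951), 256--274.

\bibitem[HH]{HH} L. He and F. Huang,
\emph{Nonlinear stability of large amplitude viscous shock wave for general
viscous gas}, J. Differential Equations 269 (2020); arXiv:1910.08939.

\bibitem[H]{H} J. Humpherys,
\emph{Spectral stability for strong ideal-gas shock layers},
arXiv:2610.22660 (2026).

\bibitem[HLZ]{HLZ} J. Humpherys, O. Lafitte, and K. Zumbrun,
\emph{Stability of isentropic viscous shock profiles in the high-Mach number
limit}, arXiv:0705.4244 (2007).

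\bibitem[HLyZ]{HLyZ} J. Humpherys, G. Lyng, and K. Zumbrun,
\emph{Spectral stability of ideal-gas shock layers},
Arch. Ration. Mech. Anal. 194 (2009), 1029--1079; arXiv:0712.1299.
Numbering refers to the version of December 2007.

\bibitem[HuZ]{HuZ} J. Humpherys and K. Zumbrun,
\emph{Spectral stability of small-amplitude shock profiles for dissipative
symmetric hyperbolic--parabolic systems},
Z. Angew. Math. Phys. 53 (2002), 20--34.

\bibitem[Ka]{Ka} Ya. I. Kanel',
\emph{On a model system of equations of one-dimensional gas motion},
Differ. Uravn. 4 (1968), 721--734.

\bibitem[Kato]{Kato} T. Kato,
\emph{Perturbation Theory for Linear Operators}, Springer, Berlin, 1995.

\bibitem[MZ1]{MZ1} C. Mascia and K. Zumbrun,
\emph{Pointwise Green function bounds for shock profiles of systems with real
viscosity}, Arch. Ration. Mech. Anal. 169 (2003), 177--263.

\bibitem[MZ2]{MZ2} C. Mascia and K. Zumbrun,
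\emph{Stability of large-amplitude viscous shock profiles of
hyperbolic--parabolic systems}, Arch. Ration. Mech. Anal. 172 (2004), 93--131.

\bibitem[MN]{MN} A. Matsumura and K. Nishihara,
\emph{On the stability of travelling wave solutions of a one-dimensional model
system for compressible viscous gas}, Japan J. Appl. Math. 2 (1985), 17--25.

\bibitem[MeZ]{MeZ} G. M\'etivier and K. Zumbrun,
\emph{Large viscous boundary layers for noncharacteristic nonlinear hyperbolic
problems}, Mem. Amer. Math. Soc. 175 (2005), no. 826.

\bibitem[PZ]{PZ} R. Plaza and K. Zumbrun,
\emph{An Evans function approach to spectral stability of small-amplitude shock
profiles}, Discrete Contin. Dyn. Syst. 10 (2004), 885--924.

\end{thebibliography}

\end{document}
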